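\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{Hamiltonian Cycles and Longest Paths in Supergrid Graphs:\\
The Solid Case, the Locally Connected Case,\\
and a Fixed-Parameter Algorithm in the Number of Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supergrid graph is the graph of king moves on a finite set of lattice points. The Hamiltonian
cycle and path problems are NP-complete on these graphs (Hung, Yao and Chan). Hung asked whether they
become polynomial when the graph is solid, or when it is locally connected. Hung and
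Keshavarz-Kohjerdi asked the same about longest paths and about graphs with some holes. We answer
these questions. Every connected, locally connected supergrid graph on $n\ge3$ vertices has cycles
of all lengths from $3$ to $n$, and a solid supergrid graph is Hamiltonian exactly when it is
$2$-connected. In a supergrid graph with $h$ holes, a longest cycle, a longest path, and a longest
path between two given vertices can be found in time $f(h)\,n^{O(1)}$, or in randomized time
$2^{O(h)}n^{O(1)}$. The proof shows that a cycle can absorb a neighbouring vertex without losing any
of its own, except near a vertex with a disconnected neighbourhood or in one kind of narrow strip.
This reduces the problems to finding a cycle through $O(h+1)$ specified vertices.
\end{abstract}

\section*{AI disclosure}
This paper was written by Claude, an AI model. No proof in it depends on a computation, and none
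has been checked by a proof assistant.

\section{Introduction}

Take a finite set $V\subset\mathbb Z^2$ and join two of its points when they are one king move
apart. The result is a \emph{supergrid graph}. Hung, Yao and Chan~\cite{hyc} showed that it is
NP-complete to decide whether such a graph has a Hamiltonian cycle, or a Hamiltonian path.

For ordinary grid graphs, which have no diagonal edges, the cycle problem is also
NP-complete~\cite{ips}, but it is polynomial when the graph is \emph{solid}, meaning that it has no
holes~\cite{ul}. Hung~\cite{hung} asked whether the Hamiltonian problems are polynomial on solid
supergrid graphs, and whether they are polynomial on locally connected ones. The first question is
repeated in~\cite{lshape}. In~\cite{oshape} it is extended to longest paths and to graphs with some
holes. The known algorithms each apply to a restricted family of shapes
(Section~\ref{sec:related}).

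We allow any shape. Call a vertex \emph{singular} if its neighbours induce a disconnected graph. A
graph is \emph{locally connected} if it has no singular vertex.

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be a supergrid graph on $n\ge3$ vertices.
\begin{enumerate}
\item[(a)] If $G$ is connected and locally connected, it has a cycle of every length from $3$ to
$n$. If $G$ is solid, it is Hamiltonian if and only if it is $2$-connected.
\item[(b)] Suppose that $G$ has at most $h$ holes, or at most $h$ singular vertices. Then a longest
cycle, a longest path, and a longest path between two given vertices can be found deterministically
in time $f(h)\,n^{O(1)}$, for a computable function $f$. They can be found by a randomized
algorithm, with error probability at most $1/3$, in time $2^{O(h)}n^{O(1)}$.
\end{enumerate}
\end{theorem}

The exponent of $n$ does not depend on $h$. The case $h=0$ shows that the Hamiltonian and longest
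path problems, with or without prescribed ends, are polynomial on both of Hung's classes.

\paragraph{Contributions.}
\begin{itemize}
\item A description of the only configuration that blocks the local extension of a path or cycle,
away from its ends and from singular vertices (Sections~\ref{sec:obstruction}
and~\ref{sec:absorb}).
\item An exact algorithm for a longest cycle through prescribed extra edges, parameterized by the
number of these edges and of singular vertices (Algorithm~\ref{alg:tour}).
\item A reduction from graphs with $h$ holes, which may have arbitrarily many singular vertices, to
graphs with $O(h+1)$ of them (Section~\ref{sec:holes}).
\end{itemize}

\section{Definitions}\label{sec:defs}

Two lattice points are \emph{adjacent} if they are distinct and differ by at most one in each
coordinate. They are \emph{axis neighbours} if they are at Euclidean distance one. The other
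adjacent pairs are \emph{diagonals}. Throughout, $G$ is the graph induced on a finite set $V$. We
write $N(u)$ for the set of neighbours of $u$ in $G$, and $N[S]$ for a set $S$ together with all its
neighbours. The \emph{link} of $u$ is the graph induced on $N(u)$. A \emph{frame} is a system of
coordinates obtained by a symmetry of $\mathbb Z^2$.

\paragraph{Holes.}
A \emph{hole} is a finite component of $\mathbb Z^2\setminus V$, where two missing points are joined
if they are axis neighbours. These are the holes of the shape formed by the closed unit squares
centred at the points of $V$. The graph is \emph{solid} if it has no hole.

If missing points were also joined diagonally, forbidding holes would not help. The map
$(i,j)\mapsto(i+j,i-j)$ turns any grid graph into an isomorphic supergrid graph whose missing points
are connected in that weaker sense. Under that convention the Hamiltonian problems stay NP-complete
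by~\cite{ips}.

\paragraph{Tours.}
An \emph{instance} is a pair $(G,F)$, where $F$ is a possibly empty set of additional \emph{forced}
edges. Each joins two distinct vertices of $G$, at any distance, and parallel edges are allowed. The
edges of $G$ are \emph{ordinary}. A \emph{tour} is a cycle of the multigraph $G+F$ that contains
every forced edge. Thus the $s$--$t$ paths of $G$ correspond to the tours for $F=\{st\}$. The two
\emph{mates} of a vertex on a tour are its neighbours along the tour. Adjacency and distance always
refer to $G$.

\paragraph{Special and safe vertices.}
A vertex is \emph{special} if it is singular or an end of a forced edge. It is \emph{safe} if no
special vertex lies within distance two of it. We write $U$ for the set of vertices that are not
safe.

\paragraph{Moves.}
We change cycles in four ways. Only ordinary edges are ever removed.
\begin{itemize}
\item An \emph{insertion} replaces an edge $ab$ by $a,z,b$, where $z$ is off the cycle and adjacent
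to $a$ and $b$.
\item A vertex that is not special is \emph{loose} if its mates are adjacent. A \emph{shortcut}
removes a loose vertex and joins its mates.
\item A \emph{switch} replaces two vertex-disjoint edges $ab,cd$ by two edges $ac,bd$ of $G$. If
$ab$ and $cd$ lie on two disjoint cycles, it merges them. If they lie on one cycle, oriented with
$a\to b$ and $c\to d$, the result is one cycle. In the remaining case the result is two cycles, one
through $ac$ and one through $bd$. At this intermediate stage a cycle may be a doubled edge.
\item If a cycle contains both diagonals of a unit square, one of their two switches gives a single
cycle. This is an \emph{uncrossing}.
\end{itemize}
A tour is \emph{tidy} if it admits no insertion and no uncrossing. An uncrossing removes two
diagonals and an insertion adds at most two, so any tour becomes tidy after $O(n)$ of these moves.
No vertex is lost on the way.

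\section{Related work}\label{sec:related}

\paragraph{Supergrid graphs.}
The closest earlier result is that of Hung~\cite{hung}, who proved that $2$-connected linear-convex
supergrid graphs are locally connected and cycle extendable, hence Hamiltonian.
Theorem~\ref{thm:main}(a) needs no convexity. Hamiltonian and longest paths with prescribed ends
have been found for rectangles~\cite{rect}, L-shapes~\cite{lshape}, C-shapes~\cite{cshape} and
O-shapes~\cite{oshape}. Those algorithms run in linear time and are faster than ours on their
shapes, each of which has at most one hole.

\paragraph{Other lattices.}
For square grid graphs, Umans and Lenhart~\cite{ul} solved the Hamiltonian cycle problem in the
solid case, and Sheffield~\cite{sheffield} gave an algorithm whose exponent grows with the number of
holes. Gordon, Orlovich and Werner~\cite{gow} proved that connected, locally connected triangular
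grid graphs are Hamiltonian, with one exception. Arkin et al.~\cite{arkin} treat several further
classes on the square, triangular and hexagonal lattices.

\paragraph{Extending cycles.}
The method of lengthening a cycle with the help of a connected link is classical. Oberly and
Sumner~\cite{os} used it for claw-free graphs, and it is also the method of~\cite{gow,hung}.
Supergrid graphs can contain claws, and in the strips of Section~\ref{sec:obstruction} an extension
may have to change the cycle far from the new vertex.

\paragraph{Cycles through specified vertices.}
Part (b) uses the following result.

\begin{theorem}[\cite{rs,bht}]\label{thm:tcycle}
Given a graph on $n$ vertices and a set $T$ of $k\ge3$ of them, one can find a cycle through all of
$T$, or decide that there is none, deterministically in time $g(k)\,n^{O(1)}$ for a computable
function $g$, or with bounded error in randomized time $2^kn^{O(1)}$.
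\end{theorem}

The first bound follows from the disjoint paths algorithm of Robertson and Seymour~\cite{rs} by
trying every cyclic order of $T$. The second is due to Bj\"orklund, Husfeldt and
Taslaman~\cite{bht}.

\section{Overview of the approach}

We find a set $W$ such that only the behaviour of a tour on $W$ has to be planned in advance. The
proof has three parts.
\begin{enumerate}
\item \emph{Absorption.} A tour can take in any neighbouring vertex outside $W$ and keep all the
vertices it already has. If there is no special vertex then $W$ is empty, which gives part~(a).
\item \emph{Planning.} With $k$ special vertices, $W$ consists of $O(k)$ single vertices and $O(k)$
strips, each attached at four vertices. We try all the ways in which a tour can meet them, join the
choices by Theorem~\ref{thm:tcycle}, and absorb the rest.
\item \emph{Reduction.} With $h$ holes, all but $O(h+1)$ of the relevant singular vertices lie inside
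chains of locally connected pieces. Each chain is solved separately and becomes an optional forced
edge.
\end{enumerate}

\section{The obstruction}\label{sec:obstruction}

A pair of vertices $(x,v)$ is a \emph{rung} if $x$ is safe and, in a frame with $x=(0,0)$ and
$v=(1,0)$,
\[
N(x)=\{v,(1,\pm1)\},\qquad N(v)=\{x,(1,\pm1),(2,\pm1)\},\qquad (1,\pm2)\in V.
\]
We call $x$ the \emph{tip} and $v$ the \emph{base}. The pairs $((2,1),(1,1))$ and
$((2,-1),(1,-1))$ \emph{flank} the rung. If one of them is itself a rung, it is in turn flanked by
$(x,v)$.

A \emph{comb} is a maximal sequence of rungs $(x_1,v_1),\dots,(x_m,v_m)$ in which consecutive rungs
flank each other. Its bases lie on a line, and its tips alternate between the two sides of that
line. The two remaining flanking pairs, $(x_0,v_0)$ and $(x_{m+1},v_{m+1})$, are not rungs. Their
four vertices are the \emph{attachments} of the comb.

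\begin{lemma}\label{lem:comb}
Distinct combs are vertex-disjoint. The neighbours of a comb outside it are its attachments, and an
attachment lies in no comb.
\end{lemma}

\begin{proof}
A tip has exactly one axis neighbour in $V$, its base. A base has exactly three, and its tip is the
one opposite the missing fourth. So a vertex lies in at most one rung, and hence in at most one comb.
By definition, every neighbour of a rung lies in a flanking pair.

It remains to show that a vertex of the flanking pair $x'=(2,1)$, $v'=(1,1)$ can lie in no rung
other than $(x',v')$. The axis neighbours of $v'$ in $V$ are $(1,0)$, $(1,2)$ and $x'$, which
settles $v'$. If $x'$ is a tip, its base is $v'$. If $x'$ were a base, its tip would be $(2,2)$,
because $(2,0)\notin V$. But $(2,2)$ has the second axis neighbour $(1,2)$, so it is not a tip.
\end{proof}

A comb is \emph{pinned} if both $x_0$ and $x_{m+1}$ lie in $U$. Let $A_1,\dots,A_\ell$ be the vertex
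sets of the pinned combs, and put
\[
W=N[U]\cup A_1\cup\dots\cup A_\ell,\qquad K=W\setminus(A_1\cup\dots\cup A_\ell).
\]
The set $K$ contains all special vertices, since tips are safe. By Lemma~\ref{lem:comb} it also
contains all attachments of pinned combs. If there are $k$ special vertices, then $|N[U]|\le49k$.
The first base $v_1$ of a pinned comb lies in $N[U]$, so
\begin{equation}\label{eq:size}
|K|\le49k\qquad\text{and}\qquad\ell\le49k.
\end{equation}

\section{The algorithm}\label{sec:algorithm}

\subsection{Absorbing a vertex}\label{sec:absorb}

\begin{lemma}[Local extension]\label{lem:local}
Let $C$ be a tour, let $x$ be a safe vertex off $C$, and let $v$ be an axis neighbour of $x$ on $C$.
Then one of the following holds.
\begin{enumerate}
\item[(i)] Some tour contains $V(C)\cup\{x\}$.
\item[(ii)] The pair $(x,v)$ is a rung. For each flanking pair $(x',v')$, some tour avoids $x'$ and
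contains $x$, $v'$ and $V(C)\setminus\{x'\}$.
\end{enumerate}
These tours can be found in polynomial time.
\end{lemma}

\begin{proof}
Make $C$ tidy. If it now contains $x$, then (i) holds, so assume it does not. Choose a frame with
$x=(0,0)$ and $v=(1,0)$, and name the nearby lattice points as follows. They need not all belong
to~$V$.
\[
\begin{array}{r|cccc}
3 & a' & p' & b' & \\
2 & a & p & b & (3,2)\\
1 & w & y & r & (3,1)\\
0 & x & v & q & (3,0)\\
-1 & & \bar y & \bar r & (3,-1)\\ \hline
 & 0 & 1 & 2 & 3
\end{array}
\]
Vertices within distance two of $x$ have connected links and no forced edges. Every edge removed
below has such a vertex as an end. We use three consequences of tidiness. A vertex adjacent to both
ends of an ordinary edge of $C$ is on $C$. A neighbour of $x$ has no mate adjacent to $x$. No two
ordinary diagonals of $C$ cross. Whenever we build a tour as in (i), the proof is finished, and we
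continue with the remaining cases.

\emph{Step 1: the mates of $v$ and $y$.}
The mates of $v$ are two of $r,q,\bar r$. The link of $v$ is connected and meets columns $0$ and
$2$, so it contains $y$ or $\bar y$. By reflection assume $y\in V$. Let $c\in\{q,r\}$ be a mate of
$v$. Since $y$ is adjacent to $v$ and $c$, it is on $C$, and its mates lie in $\{q,r,b,p,a\}$.

If $y$ is loose, shortcut it and replace $vc$ by $v,x,y,c$. This gives (i). Otherwise the mates of
$y$ form one of the non-adjacent pairs
\[
\{q,b\},\quad\{q,p\},\quad\{q,a\},\quad\{r,a\},\quad\{b,a\}.
\]
If $v$ is loose and $y$ has a mate $c'\in\{q,r\}$, shortcut $v$ and replace $yc'$ by $y,x,v,c'$.
This gives (i). If $v$ is not loose, its mates are $r$ and $\bar r$, and $yq$ is not an edge of $C$
because it would cross $vr$. Two cases remain.
\begin{itemize}
\item[(A)] The mates of $y$ are $a$ and $b$.
\item[(B)] The mates of $y$ are $a$ and $r$, and the mates of $v$ are $r$ and $\bar r$.
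\end{itemize}

\emph{Step 2: the points $w$ and $p$.}
In both cases $ya$ is an edge of $C$. Suppose $w\in V$. Then $w$ is on $C$, and its mates lie in
$\{(-1,2),a,p\}$. The edge $wp$ would cross $ya$, so its mates are $(-1,2)$ and $a$, and it is
loose. Shortcut $w$ and replace $ya$ by $y,x,w,a$. This gives (i).

So assume $w\notin V$. In the link of $y$, the vertex $a$ can only be adjacent to $w$ and $p$. Hence
$p\in V$. Since $p$ is adjacent to $y$ and $a$, it is on $C$.

\emph{Step 3: case (A) always gives (i).}
The link of $y$ meets rows $0$ and $2$ and does not contain $w$, so $r\in V$. Since $r$ is adjacent
to $y$ and $b$, it is on $C$. The edge $pr$ would cross $yb$, so the mates of $p$ lie in
$\{a,a',p',b',b\}$. From here on this step does not use tidiness.

We first make $vr$ an edge of the tour, without changing its vertex set or its edges at $y$ and $p$.
If $vr$ is not already an edge, the mates of $v$ are $q$ and $\bar r$, and the mates of $r$ lie in
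$\{q,(3,0),(3,1),(3,2),b\}$.
\begin{itemize}
\item If $q$ is a mate of $r$, replace $\bar r,v,q,r$ by $\bar r,q,v,r$.
\item If $(3,0)$ is a mate of $r$, orient the tour with $r\to(3,0)$. The successor $c$ of $v$ is $q$
or $\bar r$, and both are adjacent to $(3,0)$. Switch $vc$ and $r\,(3,0)$ to $vr$ and $c\,(3,0)$.
\item Otherwise the mates of $r$ lie in the triangle $\{(3,1),(3,2),b\}$. Shortcut $r$ and insert it
into $vq$.
\end{itemize}

If $p$ is loose, shortcut it, replace $a,y,b$ by $a,p,b$, and replace $vr$ by $v,x,y,r$. This gives
(i). If $p$ is not loose, it has one mate in $\{a,a'\}$ and one in $\{b,b'\}$. Switch $vr,yb$ to
$vy,rb$. Suppose that this produces two cycles, $Z_1$ through $v,y,a$ and $Z_2$ through $r,b$.
\begin{itemize}
\item If $p\in Z_1$, then $b$ is not a mate of $p$, so $b'$ is. Switch $pb',rb$ to $pr,b'b$.
\item If $p\in Z_2$, then $a$ is not a mate of $p$, so $a'$ is. Switch $pa',ya$ to $py,a'a$.
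\end{itemize}
Either switch merges the two cycles. In every case we now have a tour on $V(C)$ with the edge $vy$,
and inserting $x$ gives (i).

\emph{Step 4: case (B).}
The tour contains $\bar r,v,r,y,a$ in this order. Replacing $r$ by $x$ gives a tour $C^+$.

Suppose $q\in V$. It is adjacent to $v$ and $r$, so it is on $C$. It is not a mate of $v$, $r$ or
$y$, and $q\bar y$ would cross $v\bar r$. If $(3,0)$ or $(3,1)$ is a mate of $q$, insert $r$ into
that edge of $C^+$. Otherwise the mates of $q$ are $\bar r$ and $(3,-1)$, and in $C^+$ we replace
$v,\bar r,q,(3,-1)$ by $v,r,q,\bar r,(3,-1)$. Both give (i).

So assume $q\notin V$. In the link of $v$, the vertex $\bar r$ can only be adjacent to $q$ and
$\bar y$, so $\bar y\in V$. Apply Steps 1--3 to the same tidy tour $C$ in the reflected frame.
Unless they give (i), case (B) holds there too. Then $(0,\pm1)\notin V$ and $(1,\pm2)\in V$, and
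$N(v)=\{x,y,\bar y,r,\bar r\}$. The link of $x$ is connected, meets column $1$ and misses column
$0$, so it misses column $-1$. Thus $(x,v)$ is a rung. The tour $C^+$ and its counterpart in the
reflected frame give (ii).
\end{proof}

Outcome (ii) moves the uncovered vertex one step along a comb, in a direction of our choice. We use
it to push that vertex out of the comb.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $C$ be a tour, and let $x\notin W$ be off $C$ and adjacent to a vertex of $C$. Then a tour
containing $V(C)\cup\{x\}$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Call a vertex \emph{good} if it is safe and is not a tip of a pinned comb. We first prove the
conclusion for every good vertex $x$ with an axis neighbour $v$ on $C$.

Apply Lemma~\ref{lem:local}. In outcome (i) we are done. In outcome (ii), $(x,v)=(x_i,v_i)$ belongs
to a comb that is not pinned. Number it so that $x_{m+1}$ is safe. Suppose that $i\le j\le m$ and we
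have a tour that avoids $x_j$ and contains $v_j$ and $(V(C)\cup\{x\})\setminus\{x_j\}$. For $j=i$ the
tour $C$ will do. Lemma~\ref{lem:local}, applied to $(x_j,v_j)$, gives either the required tour or a
tour with the same property for $j+1$. If we reach $j=m+1$, the lemma applies once more, because
$x_{m+1}$ is safe. Its outcome is (i), because $(x_{m+1},v_{m+1})$ is not a rung.

Now let $x\notin W$. The set $W$ contains every vertex that is not good and all its neighbours, so
$x$ and its neighbours are good. Let $v$ be a neighbour of $x$ on $C$. We may assume that $xv$ is a
diagonal. The vertex $v$ is not special, so its link is connected and contains $x$ and the mates of
$v$. Hence $x$ and $v$ have a common neighbour $u$. A common neighbour of the ends of a diagonal is
an axis neighbour of both. Absorb $u$ if it is off the tour, and then absorb $x$ if it is still off
the tour.
\end{proof}

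\subsection{Patterns on combs}

Let $A$ be the vertex set of a pinned comb. A \emph{pattern} is a multiset of at most four pairs of
distinct attachments. A \emph{filling} of the pattern joins each pair by a path whose interior is
nonempty and lies in $A$, with these interiors pairwise disjoint. Its \emph{size} is the number of
vertices of $A$ that it uses.

If $F\ne\emptyset$, every tour determines a pattern and a filling. Indeed, take each maximal stretch
of the tour inside $A$ together with the attachments before and after it. These two attachments are
distinct, since the tour also contains a forced edge. There are at most four stretches, since each
attachment has at most two edges on the tour.

The number of patterns is bounded by a constant. Every edge that meets $A$ lies within two
consecutive pairs $(x_j,v_j)$, $(x_{j+1},v_{j+1})$. So a largest filling of a pattern, if there is
one, is found in linear time by the usual dynamic programming along the comb. A state records the
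degrees at the current pair and at the attachments, and which of these vertices are joined by the
partial paths.

\subsection{Pseudocode}

Algorithm~\ref{alg:tour} finds a longest tour when there is at least one forced edge.

\begin{algorithm}[ht]
\caption{Longest tour}\label{alg:tour}
\begin{algorithmic}[1]
\Require an instance $(G,F)$ with $F\ne\emptyset$
\Ensure a longest tour, or \textsc{None} if there is no tour
\State compute $W$, $K$ and the pinned combs $A_1,\dots,A_\ell$
\State for each $A_i$ and each pattern that can be filled, compute a largest filling
\For{each $T\subseteq K$ containing the ends of $F$, and each choice of such a pattern for every $A_i$}
  \State $H\gets(G+F)-(A_1\cup\dots\cup A_\ell)$
  \State subdivide each forced edge of $H$ by a new vertex
  \State for each pair in each chosen pattern, add a new vertex adjacent to just that pair
  \If{Theorem~\ref{thm:tcycle} finds a cycle of $H$ through $T$ and all new vertices}
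    \State turn it into a tour $C$ by restoring the forced edges and substituting the fillings
    \While{some $x\notin W$ is off $C$ and adjacent to $C$}
      \State absorb $x$ into $C$ \Comment{Lemma~\ref{lem:absorb}}
    \EndWhile
    \State record $C$
  \EndIf
\EndFor
\State \Return a longest recorded tour, or \textsc{None}
\end{algorithmic}
\end{algorithm}

\subsection{Complexity}\label{sec:complexity}

Suppose that there are at most $k$ special vertices and at most $k$ forced edges.
By~\eqref{eq:size}, the main loop runs $2^{O(k)}$ times, and each call to
Theorem~\ref{thm:tcycle} specifies $O(k)$ vertices. Each round absorbs at most $n$ vertices, in
polynomial time. The total is $f(k)\,n^{O(1)}$ deterministically and $2^{O(k)}n^{O(1)}$ with
randomization. In the randomized version we repeat each call enough times to make the total error
probability as small as required.

\subsection{A worked example}

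For $-m\le j\le m$ let $v_j=(1,j)$, and let $x_j=(0,j)$ for even $j$ and $x_j=(2,j)$ for odd $j$.
For $m\ge1$ these $4m+2$ points form a solid, locally connected graph. Take $s=v_{-m}$ and $t=v_m$.

The vertices $x_j$ are pairwise non-adjacent, so an $s$--$t$ path contains at most $2m$ of them and
cannot be Hamiltonian. Yet for each $j$ there is an $s$--$t$ path that misses only $x_j$. Put $x_i$
between $v_i$ and $v_{i+1}$ for $i<j$, and between $v_{i-1}$ and $v_i$ for $i>j$. For large $m$ the
middle of this graph is a pinned comb. The example shows that covering a fixed neighbourhood of the
special vertices is not enough, and that pinned combs must be part of $W$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Few singular vertices}

\begin{theorem}\label{thm:tour}
Algorithm~\ref{alg:tour} returns a longest tour whenever a tour exists.
\end{theorem}

\begin{proof}
Everything the algorithm records is a tour. Let $C^*$ be a longest tour. Consider the round with
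$T=V(C^*)\cap K$ and with the patterns of $C^*$. The tour $C^*$ shows that the required cycle of $H$
exists, so this round records a tour $C$.

Absorption loses no vertex. Hence $C$ contains $T$, and it has at least as many vertices as $C^*$ in
each $A_i$. Now let $z$ be a vertex of $C^*$ outside $W$. Follow $C^*$ from $z$ to the first vertex
$z'$ in $W$. It exists, and the edges followed are ordinary, because $W$ contains the ends of the
nonempty set $F$. All neighbours of a pinned comb lie in $W$, so $z'\in K$. Therefore
$z'\in T\subseteq V(C)$. No vertex outside $W$ is off $C$ and adjacent to $C$. Walking back from
$z'$ to $z$ thus shows that $z\in V(C)$.

So $C$ has at least as many vertices as $C^*$ in each of $K,A_1,\dots,A_\ell$ and $V\setminus W$.
\end{proof}

\subsection{Few holes}\label{sec:holes}

Let $\beta(G)$ be the codimension, in the cycle space of $G$ over $\mathbb F_2$, of the subspace
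spanned by the triangles.

\begin{lemma}\label{lem:beta}
If $G$ has $h$ holes, then $\beta(G)\le h$.
\end{lemma}

\begin{proof}
Delete one diagonal from every unit square whose four corners are in $V$. The result is a plane
graph, and each deleted diagonal forms a triangle with two of its edges. So the cycle space of $G$
is spanned by triangles and by the boundaries of the bounded faces of this plane graph.

Each unit square is cut into one or two open parts. A part with all its corners in $V$ is a
triangular face. Any other part lies in the same face as one of its missing corners. No edge meets
the segment between two missing axis neighbours. Hence every bounded face other than these triangles
contains a whole hole, and there are at most $h$ such faces.
\end{proof}

\begin{theorem}\label{thm:holes}
If $G$ has at most $h$ holes, a longest $s$--$t$ path can be found within the time bounds of
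Theorem~\ref{thm:main}(b).
\end{theorem}

\begin{proof}
Assume that $s\ne t$ and that they lie in one component. Keep only the blocks of $G$ that lie between
$s$ and $t$ in the block tree. No $s$--$t$ path is lost, and what remains is a supergrid graph, which
we again call $G$. Since $\beta$ is additive over blocks, we still have $\beta(G)\le h$. Now $G+st$
has no cut vertex. Let $X$ consist of $s$, $t$ and the singular vertices of this graph.

\emph{Pieces.}
Split every vertex into one copy for each component of its link, giving each copy the edges that lead
into that component. Call the resulting graph $\widetilde G$, and call its components \emph{pieces}.
Let $I$ be the bipartite multigraph whose nodes are the vertices of $X$ and the pieces, with one edge
from $u$ to $P$ for each copy of $u$ in $P$. It is connected because $G$ is.

If there are $\pi$ pieces, the cycle space of $I$ has dimension
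$|V(\widetilde G)|-|V(G)|-\pi+1$. This is also the codimension of the cycle space of $\widetilde G$
in that of $G$. Every triangle of $G$ survives in $\widetilde G$, so the dimension is at most
$\beta(G)\le h$.

A singular vertex has degree at least two in $I$. So does a piece, since otherwise its only vertex in
$X$ would be a cut vertex of $G+st$. Thus only $s$ and $t$ can be leaves of $I$. Since
$\sum(\deg-2)\le2h-2$ over all nodes, the nodes of degree at least three have total degree at most
$6h$. Let $X_0$ consist of $s$, $t$, the vertices of $X$ of degree at least three in $I$, and the
vertices of $X$ joined to a piece of degree at least three. Then $|X_0|\le6h+2$, and the total degree
of $X_0$ in $I$ is $O(h+1)$.

\emph{Chains.}
The pieces of degree two therefore fall into $O(h+1)$ \emph{chains}
\[
u_0,P_1,u_1,\dots,P_m,u_m
\]
in $I$, with $u_0,u_m\in X_0$ and the other $u_i$ outside $X_0$. The \emph{interior} of a chain
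consists of the vertices of its pieces other than $u_0$ and $u_m$. It avoids $s$ and $t$, and its
only outside neighbours are $u_0$ and $u_m$. These are distinct, because $G+st$ has no cut vertex. A
chain with empty interior is a single edge, and we disregard such chains.

An $s$--$t$ path that meets the interior of a chain does so in one subpath from $u_0$ to $u_m$. This
subpath is a concatenation of $u_{i-1}$--$u_i$ paths in the pieces $P_i$, and these can be chosen
independently. The subgraph of $G$ induced on the vertices of $P_i$ is $P_i$, possibly with the
extra edge $u_{i-1}u_i$, which does not affect the length of a longest $u_{i-1}$--$u_i$ path. Only
$u_{i-1}$ and $u_i$ can be singular in this subgraph. So Theorem~\ref{thm:tour}, with one forced
edge and two special vertices, finds a longest such path in polynomial time. Concatenating gives a
longest passage through each chain.

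\emph{The remaining graph.}
Delete the interiors of all chains to obtain a supergrid graph $G'$. A vertex of $G'$ outside $X_0$
is not in $X$ and has kept all its neighbours, so it is not singular in $G'$. For each set
$\mathcal S$ of chains, let $F_{\mathcal S}$ consist of $st$ and one edge $u_0u_m$ for each chain in
$\mathcal S$. The instance $(G',F_{\mathcal S})$ has $O(h+1)$ special vertices and forced edges. Find
a longest tour by Theorem~\ref{thm:tour}. Remove the first forced edge $st$, and replace the others
by the longest passages through their chains. This gives an $s$--$t$ path that is at least as long
as any that meets exactly the interiors of the chains in $\mathcal S$. We return the best result over
the $2^{O(h+1)}$ sets $\mathcal S$. The time bounds follow from Section~\ref{sec:complexity}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
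(a) Let $G$ be connected and locally connected, and take $F=\emptyset$. There is no special vertex,
so $W=\emptyset$. Some vertex has degree at least two and its link is connected, so $G$ contains a
triangle. Repeated use of Lemma~\ref{lem:absorb} turns this triangle into a Hamiltonian cycle. Each
step on the way, whether a tidying move, an extension or a slide along a comb, produces a cycle with
at most one more vertex than before. Hence every length from $3$ to $n$ occurs.

A Hamiltonian graph is $2$-connected. Conversely, let $G$ be solid and $2$-connected, and suppose
that $u$ is singular. Let $D$ be the set of edges from $u$ into one component of its link. Every
triangle contains zero or two edges of $D$. By Lemma~\ref{lem:beta} the triangles span the cycle
space, so every cycle contains an even number of edges of $D$. But $G-u$ is connected, so some cycle
passes through $u$ by one edge in $D$ and one edge outside $D$. This contradiction shows that $G$ is
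locally connected, and hence Hamiltonian.

(b) A longest $s$--$t$ path is given by Theorem~\ref{thm:tour} with $F=\{st\}$ if there are at most
$h$ singular vertices, and by Theorem~\ref{thm:holes} if there are at most $h$ holes. For a longest
path, try all pairs $s,t$. For a longest cycle, try all adjacent pairs $s,t$, and close a longest
$s$--$t$ path whenever it has at least three vertices.
\end{proof}

\section{Discussion}

By part (a), Hamiltonicity of a solid supergrid graph is decided in linear time by a test of
$2$-connectivity. It also solves the travelling salesman problem in the graph metric. Every block of
a connected solid supergrid graph has $\beta=0$, so by the same proof it is an edge or is
Hamiltonian. With $b\ge1$ blocks, a shortest closed walk through all vertices therefore has length
$n+b-1$.

We have not optimized the running times in part (b), and the deterministic function $f$ inherits the
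large constants of~\cite{rs}. It would be interesting to have a linear-time algorithm for paths in
solid graphs, with an explicit list of the obstructions near the two ends. Several paths with
prescribed pairs of ends are also not covered, because the switches in Lemma~\ref{lem:local} can
change which ends are joined.

\end{document}
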